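# A short proof of the strong law for measure-valued Pólya processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mailler and Villemonais proved almost sure convergence of unbalanced, weighted, measure-valued Pólya processes with random replacements on a non-compact space. Their proof uses stochastic approximation on a space of measures. We give a short proof from the martingale strong law and one variation-of-constants identity. It needs neither their compactness nor their continuity hypotheses, and it gives convergence against every bounded measurable function. The same argument handles urns from which balls may be removed.

## 1. Introduction

### The model and the theorem

Let $E$ be a Polish space. All functions and kernels are measurable. For a measure $\alpha$ and a kernel $Q$, write $\alpha f=\int f\,d\alpha$, $Qf(x)=Q_xf$ and $(\alpha Q)f=\alpha(Qf)$. Thus $\alpha 1$ is the mass of $\alpha$. We use $\|\cdot\|$ for the supremum norm of a function and the total variation norm of a signed measure.

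Let $P$ be a non-negative kernel on $E$, and let $R^{(1)},R^{(2)},\dots$ be i.i.d. random non-negative kernels with mean $R$. Start from a non-negative measure $m_0$ with $m_0P\neq0$. Given the past, draw a colour $Y_{n+1}$ with law $m_nP/m_nP1$, independently of $R^{(n+1)}$, and set
$$m_{n+1}=m_n+R^{(n+1)}_{Y_{n+1}}.$$
Put $Q^{(n)}=R^{(n)}P$ and $Q=RP$. We assume the following.

**(A1)** We have $Q1\le1$. There is a random variable $\xi\ge0$ with mean $c_1>0$ that is stochastically dominated by $Q^{(1)}_x1$ for every $x$.

**(A2)** There are a function $V:E\to[1,\infty)$ and constants $\theta\in(0,c_1)$, $K,A\ge0$ and $r,p>1$ such that, for all $x$,
$$Q_xV\le\theta V(x)+K,\qquad \mathbb E\big[(R^{(1)}_x1)^r\big]\vee\mathbb E\big[(Q^{(1)}_x1)^p\big]\le AV(x).$$

Let $q=p/(p-1)$. Let $X$ be the killed jump process with generator $Q-I$, and put $G_t=e^{tQ}$. The semigroup of $X$ is $e^{-t}G_t$. So if $X_0$ has law $\alpha$, the law of $X_t$ conditioned on survival is $\alpha G_t/\alpha G_t1$.

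**(A3)** There is a probability measure $\nu$ such that, for every $C$,
$$d_C(t):=\sup\left\{\left\|\frac{\alpha G_t}{\alpha G_t1}-\nu\right\|:\ \alpha\text{ a probability measure},\ \alpha V^{1/q}\le C\right\}\xrightarrow[t\to\infty]{}0 .$$

**Theorem 1.** *Assume (A1)–(A3), $m_0V<\infty$ and $m_0PV<\infty$. Then $\nu R$ is a finite measure, and the following hold.*

1. *Almost surely, $m_n/n\to\nu R$ weakly. If $\nu R1>0$, then also $m_n/m_n1\to\nu R/\nu R1$ weakly.*
2. *For every $b<1$, and in particular for $b=1/q$, almost surely $\sup_{n\ge1}m_nPV^b/n<\infty$.*
3. *For each bounded measurable $f$, almost surely $m_nf/n\to\nu Rf$ and $\frac1n\sum_{k\le n}f(Y_k)\to\nu f$.*

The main theorem of Mailler and Villemonais [MV, Theorem 1] consists of part 1 and the case $b=1/q$ of part 2. They assume in addition that:

- $V$ is locally bounded and has relatively compact sublevel sets;
- $p>2\vee\dfrac{\ln\theta}{\ln(\theta/c_1)}$;
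- **(A4)** $Rf$ and $Qf$ are continuous whenever $f$ is bounded and continuous.

They also allow $\xi$ to be real-valued, with $c_1=\mathbb E\xi^+$. This is no more general, since $\xi$ can be replaced by $\xi^+$.

### Previous work

For finitely many colours, the strong law goes back to Athreya and Karlin [AK]; see also Janson [J] and Zhang [Z]. The measure-valued model is due to Bandyopadhyay and Thacker [BT] and Mailler and Marckert [MM], who proved convergence in probability for *balanced* urns, in which each step adds mass 1.

Two later proofs of almost sure convergence also assume balance. Bandyopadhyay, Janson and Thacker [BJT] treat countably many colours under uniform ergodicity. Janson, Mailler and Villemonais [JMV] treat unweighted urns on a measurable space under a spectral hypothesis, and obtain measurable test functions, rates and fluctuations.

For the general unbalanced theorem I know of no proof other than the original one, which remains the reference in recent work such as [AM, BBG]. It takes eight lemmas and a proposition. It writes the empirical law of the draws as a nonlinear stochastic approximation, verifies a Kushner–Clark condition and proves compactness. It then establishes existence, uniqueness and continuity of a nonlinear flow of measures, identifies the limit points of the shifted paths, and applies Benaïm's theory of asymptotic pseudotrajectories [B].

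### What is new

The main contribution is the proof in Section 2. The weaker hypotheses and stronger conclusions are by-products.

We add up the laws of the successive draws and do not normalise the sum. On a suitable time scale, this sum $\Lambda$ solves the *linear* equation
$$\Lambda'=\Lambda Q+D .$$
The error $D$ need not be negligible in total variation, but the martingale strong law makes it negligible against each fixed function. Variation of constants tests $D$ only against the deterministic functions $G_uf$, so Fubini's theorem and dominated convergence dispose of it. No nonlinear flow, compactness argument or theorem of stochastic approximation is needed.

Several ingredients are borrowed:

- The time scale is the mean clock of the Athreya–Karlin embedding, and is essentially that of [MV].
- Comparison with a deterministic evolution over windows of fixed length is the basic idea of the ODE method [B].
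- The linear structure behind the limiting flow is used in [BC, BGZ, MV]. Linear martingale methods are used for balanced urns in [JMV].
- Using both $V$ and a smaller power of $V$, related by Hölder's inequality, comes from [MV].
- The multiplicative normalisation in Step 2 is a standard device; compare [RS].

Section 3 treats the variants of the theorem discussed in [MV].

## 2. Proof of Theorem 1

Let $\mathbb E_n$ denote conditional expectation given $(Y_k,R^{(k)})_{k\le n}$. We use two facts about martingales. The first is that a non-negative martingale is almost surely bounded. The second is Chow's strong law ([C]; [HH, Theorem 2.18]):

> **(SL)** If $(Z_n)$ is adapted, $1<s\le2$, and $\sum_nn^{-s}\,\mathbb E_{n-1}|Z_n|^s<\infty$ a.s., then $\sum_{k\le n}(Z_k-\mathbb E_{k-1}Z_k)=o(n)$ a.s.

Integrability of $Z_n$ need not be assumed here: multiplying $Z_n$ by the indicator of $\{\mathbb E_{n-1}|Z_n|^s\le n^s\}$ changes only finitely many terms.

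All asymptotic statements below hold almost surely. The constants in $O(\cdot)$ may be random, and $C$ denotes deterministic constants. Write
$$\mu_n=m_nP,\qquad S_n=\mu_n1,\qquad \pi_n=\mu_n/S_n,\qquad \Lambda_n=\pi_0+\dots+\pi_{n-1},$$
with $\Lambda_0=0$. Then $\pi_n$ is the conditional law of $Y_{n+1}$, $\Lambda_n1=n$, and $\mu_{n+1}=\mu_n+Q^{(n+1)}_{Y_{n+1}}$.

Fix $a<1$ so close to $1$ that $a\ge b\vee(1/q)$, $ar>1$ and $\theta_0:=\theta^a<c_1$. Put $W=V^a$ and $K_0=K^a$, and define $s>1$ by $1/s=a+(1-a)/p$. For any non-negative measure $\beta$, Hölder's inequality gives
$$\beta W\le(\beta V)^a(\beta1)^{1-a}\le\big(\beta V+(\beta1)^p\big)^{1/s}.$$
Taking $\beta=Q_x$ in the first bound and $\beta=Q^{(1)}_x$ in the second, we get
$$QW\le\theta_0W+K_0,\qquad \mathbb E\big[(Q^{(1)}_xW)^s\big]\le CV(x).\tag{1}$$

### Step 1. The mass grows at least linearly

Apply (SL) to the bounded variables $(S_n-S_{n-1})\wedge L$, for $L\in\mathbb N$. By (A1), their conditional means are at least $\mathbb E[\xi\wedge L]$. Letting $L\to\infty$ gives
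$$\liminf_n S_n/n\ge c_1.\tag{2}$$

### Step 2. A crude bound on $\pi_nV$

By (A2),
$$\mathbb E_n[\mu_{n+1}V]\le(1+\theta/S_n)\,\mu_nV+K .$$
In particular, every $\mu_nV$ is finite. Fix $\varepsilon>0$ and let $U_n=\mu_nV+Kn/\varepsilon>0$. By (2), for all large $n$ we have $S_n\ge\theta n$, and hence
$$\mathbb E_nU_{n+1}\le U_n+\frac{\mu_nV}{n}+K+\frac K\varepsilon\le\Big(1+\frac{1+\varepsilon}{n}\Big)U_n .$$
The process $U_n\prod_{k<n}(U_k/\mathbb E_kU_{k+1})$ is a non-negative martingale, so it is bounded. Thus $U_n=O(n^{1+\varepsilon})$, and by (2),
$$\pi_nV=O(n^\varepsilon)\quad\text{for every }\varepsilon>0.\tag{3}$$

### Step 3. The noise is negligible

Fix a bounded $f$. Let $h^{(n)}$ be one of the functions $Q^{(n)}W$, $Q^{(n)}f$, $R^{(n)}f$ or $f$, and put $Z_n=h^{(n)}(Y_n)$.

In each case, (1) or (A2) gives $\mathbb E|h^{(1)}(x)|^s\le CV(x)$ for some $s>1$. Since $V\ge1$, we may lower $s$ so that $s\le2$. Then $\mathbb E_{n-1}|Z_n|^s\le C\pi_{n-1}V$, so (SL) applies by (3) with $\varepsilon<s-1$. Also $\mathbb E_{n-1}Z_n=\pi_{n-1}(\mathbb Eh^{(1)})$. Therefore
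$$\mu_nW=\Lambda_nQW+o(n),\qquad \mu_nf=\Lambda_nQf+o(n),\tag{4}$$
$$m_nf=\Lambda_nRf+o(n),\qquad \sum_{k\le n}f(Y_k)=\Lambda_nf+o(n).\tag{5}$$
The exceptional null set may depend on $f$.

### Step 4. A sharp bound for $W$

Let $w_n=\Lambda_nW/n$. Fix $c\in(\theta_0,c_1)$ and put $B=(K_0+1)/(c-\theta_0)$. By (1), (2) and (4), for all large $n$,
$$\pi_nW\le\frac{\mu_nW}{cn}\le\frac{\theta_0w_n+K_0+1}{c}\le w_n\vee B.$$
Since $w_{n+1}$ is a convex combination of $w_n$ and $\pi_nW$, we get $w_{n+1}\le w_n\vee B$ for all large $n$. Hence
$$w:=\sup_nw_n<\infty,\qquad S_n\le\mu_nW=O(n).\tag{6}$$
As $V^b\le W$, this proves part 2.

### Step 5. Variation of constants

We show that, for each bounded $f$,
$$\Lambda_nf/n\to\nu f.\tag{7}$$

Let $t_n=\sum_{k<n}1/S_k$. By (6), $t_n\to\infty$. For $t_n\le t<t_{n+1}$, define
$$\Lambda(t)=\Lambda_n+(t-t_n)\mu_n,\qquad N(t)=\Lambda(t)1,\qquad D(t)=\mu_n-\Lambda(t)Q.$$
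The measure $\Lambda(t)$ interpolates linearly between $\Lambda_n$ and $\Lambda_{n+1}$. So $N$ is increasing, $n\le N(t)<n+1$, and $\Lambda(t)W\le wN(t)$.

The measure $D(t)$ differs from $\mu_n-\Lambda_nQ$ by at most $\|\pi_nQ\|\le1$ in norm. By (6) and (4), as $t\to\infty$,
$$\|D(t)\|=O(N(t)),\qquad D(t)g=o(N(t))\quad\text{for each fixed bounded }g.\tag{8}$$

Fix $T\in\mathbb N$ and let $t>T$. The function $v\mapsto\Lambda(v)G_{t-v}f$ is continuous and piecewise $C^1$ on $[t-T,t]$, with derivative $D(v)G_{t-v}f$. Integrating gives
$$\boxed{\ \Lambda(t)f=\Lambda(t-T)G_Tf+\int_0^TD(t-u)\,G_uf\,du.\ }\tag{9}$$

We claim that the integral is $o(N(t))$. For each $u$, the function $G_uf$ is deterministic and bounded by $e^T\|f\|$. So (8) gives $D(t-u)G_uf/N(t)\to0$ almost surely. Since $(\mu_n-\Lambda_nQ)G_uf$ is jointly measurable in $(\omega,u)$, Fubini's theorem shows that almost surely this convergence holds for almost every $u\in[0,T]$. By the first bound in (8), these ratios are bounded uniformly in $u\in[0,T]$ and large $t$. Dominated convergence proves the claim.

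Applying this to $f$ and to $1$ gives
$$\frac{\Lambda(t)f}{N(t)}=\frac{\Lambda(t-T)G_Tf}{N(t)}+o(1),\qquad 1=\frac{\Lambda(t-T)G_T1}{N(t)}+o(1).$$
Let $\alpha_t=\Lambda(t-T)/N(t-T)$. Dividing the two relations, we obtain
$$\frac{\Lambda(t)f}{N(t)}=\frac{\alpha_tG_Tf}{\alpha_tG_T1}+o(1).$$
The probability measure $\alpha_t$ satisfies $\alpha_tV^{1/q}\le\alpha_tW\le w$. Taking $t=t_n$, we conclude that
$$\limsup_n|\Lambda_nf/n-\nu f|\le\|f\|\,d_w(T).$$
Almost surely this holds for all $T\in\mathbb N$. Letting $T\to\infty$ and using (A3) proves (7).

### Step 6. Conclusion

The limit (7) extends to every $g$ with $|g|^\kappa\le CW$ for some $\kappa>1$. Indeed, $\Lambda_n|g|^\kappa/n\le Cw$ by (6). Applying (7) to $|g|^\kappa\wedge L$ and letting $L\to\infty$ gives $\nu|g|^\kappa\le Cw$ as well. The truncation $g_L=(-L)\vee(g\wedge L)$ satisfies $|g-g_L|\le L^{1-\kappa}|g|^\kappa$. So (7) for $g_L$ yields
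$$\limsup_n|\Lambda_ng/n-\nu g|\le2CwL^{1-\kappa}\xrightarrow[L\to\infty]{}0.$$

For bounded $f$, (A2) and Jensen's inequality give $|Rf|\le\|f\|(AV)^{1/r}$. We may therefore take $g=Rf$ and $\kappa=ar$. This shows that $\nu R$ is finite and, together with (5) and (7), proves part 3.

Finally, weak convergence of finite non-negative measures on a Polish space is determined by a countable family of bounded continuous functions [V]. Applying part 3 to this family and to $f=1$ proves part 1. ∎

The topology of $E$ was used only in the last paragraph. Parts 2 and 3 hold on any measurable space.

## 3. The variants in [MV]

Theorem 1 is now proved. This section shows that the same argument covers the variants described in Remark 2 and Sections 1.3–1.4 of [MV], with one necessary correction.

### 3.1 A weaker metric in (A3)

Suppose (A4) holds, and (A3) holds only for a metric inducing weak convergence. We used (A3) only at the end of Step 5, for the single function $f$. So (7) still holds for bounded continuous $f$. For such $f$, the function $g=Rf$ and the truncations in Step 6 are continuous. Parts 1 and 2 follow as before.

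### 3.2 Removing balls

Now let $R^{(n)}_x$ and $Q^{(n)}_x$ be finite signed measures. As in [MV], it is understood that $Q^{(1)}_xf$ exists and has mean $Q_xf$ for $|f|\le V$. Assume that every $m_n$ is non-negative with $m_nP\ne0$, and that $Q_x$ is non-negative off $\{x\}$. The diagonal terms $Q_x(\{x\})$ may be unbounded. Define $G_t$ as $e^t$ times the semigroup of the minimal jump process with generator $Q-I$.

In (A1), allow $\xi$ to be any integrable real variable with mean $c_1>0$. Alternatively, replace (A1) by the condition of [MV, §1.3]:

**(A1′)** $0<c_1\le Q1\le1$, and $\sup_x\mathbb E|Q^{(1)}_x1-Q_x1|^\gamma<\infty$ for some $\gamma>1$.

Put $W=V^{1/q}$. In place of (A2), assume that for some $\theta\in(0,c_1)$, $K\ge0$ and $s,\kappa>1$,
$$QV\le\theta V+K,\qquad QW\le\theta W+K,\qquad \mathbb E|Q^{(1)}_xW|^s\le CV(x),\tag{10}$$
and, for all continuous $f$ with $\|f\|\le1$,
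$$|Q_xf|^\kappa\le CW(x),\qquad \mathbb E|Q^{(1)}_xf|^s+\mathbb E|R^{(1)}_xf-R_xf|^s\le CV(x).\tag{11}$$
These bounds follow from hypothesis (A′2) of [MV], with $s=r\wedge q$ and $\kappa=q'/q$ in the notation used there.

**Theorem 2.** *Under these hypotheses, (A3), and $m_0V+m_0PV<\infty$, almost surely*
$$\sup_{n\ge1}\frac{m_nPW}{n}<\infty,\qquad \frac1n\sum_{k\le n}\delta_{Y_k}\to\nu,\qquad \frac{m_nP}{n}\to\nu Q,$$
*where the limits are weak. If in addition*
$$\|R_x\|^{\kappa'}\le CW(x)\quad\text{for some }\kappa'>1\text{ and all }x,\tag{12}$$
*then parts 1 and 3 of Theorem 1 hold.*

**Proof.** By dominated convergence and Fatou's lemma, the class of Borel functions $f:E\to[-1,1]$ satisfying (11) is closed under pointwise limits. It contains the continuous ones, so it contains all of them. In particular, $\|Q_x\|\le CW(x)$. We now follow Section 2, with (10) in place of (1).

*Step 1.* Let $\Delta_n=S_n-S_{n-1}$. Under (A1′), apply (SL) directly to $\Delta_n$.

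Under (A1), use the standard quantile coupling, as in [MV]. Let $H$ be the distribution function of $\xi$, and let $H_n\le H$ be the conditional distribution function of $\Delta_n$ given the past. Take i.i.d. uniform variables $\zeta_n$ on $[0,1]$, independent of the urn. Then the variables
$$\zeta_n'=(1-\zeta_n)H_n(\Delta_n-)+\zeta_nH_n(\Delta_n)$$
are i.i.d. uniform, and $\Delta_n\ge H^{-1}(\zeta_n')$. Kolmogorov's strong law gives (2).

*Steps 2–4.* These are unchanged, using (10) and (11). Only the formula for $m_nf$ in (5) calls on (12), which together with (11) supplies the moment bound for $R^{(1)}_xf$.

*Step 5.* We still have $\|G_uf\|\le e^u\|f\|$. Both parts of (8) hold, because
$$\|\pi_nQ\|\le C\pi_nW=O(1),\qquad \|\Lambda_nQ\|\le C\Lambda_nW=O(n).$$
Conditioning on the first jump gives Kolmogorov's backward equation: for bounded $f$ and each $x$, the map $u\mapsto G_uf(x)$ is $C^1$ with derivative $Q_xG_uf$ (see [Ch, Chapter 2]). For $u\le T$, this derivative is bounded by $Ce^T\|f\|W(x)$, which is integrable under every $\Lambda_n$ and $\mu_n$. We may therefore differentiate under the integral sign, and (9) follows. The rest of the step is unchanged.

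*Step 6.* Apply it to $g=Qf$, using (11), and under (12) also to $g=Rf$. Then conclude from (4) and (5). ∎

Condition (12) is automatic when $P_x=h(x)\delta_x$ with $\inf h>0$, since then $\|R_x\|\le\|Q_x\|/\inf h$. This includes all unweighted urns and all the examples with removals in [MV, §2.2].

### 3.3 Why a condition such as (12) is needed

The last step in [MV, §3.2] passes from weak convergence of the empirical law of the draws to convergence of its integral against $Rf$. Since $Rf$ may be unbounded, this requires uniform integrability. Under the hypotheses of the main theorem, Step 6 supplies it. However, (A′2) puts no bound on $R$ itself, and the extension stated in [MV, §1.4] can fail without one.

For an example, let $E=\{0,1,2,\dots\}$, $P_0=0$, and $P_x=\delta_x$ for $x\ge1$. Start from $m_0=\delta_2$ and use the deterministic replacements
$$R_0=R_1=\delta_1,\qquad R_x=\tfrac34\delta_1+\tfrac14\delta_{x+1}+b_x\delta_0\quad(x\ge2),$$
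where $b_x\ge0$. The kernel $Q$ is Markov and does not depend on $(b_x)$. Neither does the law of $(Y_n)$.

Hypotheses (A1), (A′2) and (A4) hold with $c_1=1$, $V(x)=2^x$, $\theta=1/2$ and $K=2$. The process $X$ jumps to $1$ at rate at least $3/4$ and then stays there. So (A3) holds with $\nu=\delta_1$, and $\nu R=\delta_1$.

Once a colour $x\ge2$ is present, its conditional probability of being drawn at step $n+1$ is at least $1/(4n+4)$. Drawing it creates colour $x+1$. By the conditional Borel–Cantelli lemma and induction, each $x\ge2$ is first drawn at a finite time $\tau_x$.

Choose $b_x$ so that $\mathbb P(x\tau_x>b_x)\le2^{-x}$. Then almost surely $m_{\tau_x}1/\tau_x\ge x$ for all large $x$, so $m_n/n$ does not converge to $\nu R$. This example violates (A2), so it does not affect the main theorem.
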